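\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Initial data satisfying all compatibility conditions\\[0.5ex]
for elastic and liquid bodies in general relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
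\end{center}

\begin{abstract}
We study Cauchy data for a self-gravitating elastic or liquid body surrounded by vacuum.
For a regular evolution, the data must solve the Einstein constraint equations and also a hierarchy of compatibility conditions at the surface of the body.
Whether both requirements can be met, apart from special configurations such as stationary ones, has been an open problem.
We prove that a piecewise smooth solution of the constraints is a $W^{m+1,p}$ limit of solutions that are compatible to all orders if and only if it is compatible up to order $m$.
The perturbation is supported in an arbitrary neighborhood of the body.
No symmetry, smallness or genericity is assumed.
\end{abstract}

%------------------------------------------------------------------
\section{Introduction}
This paper concerns the motion of a compact material body in general relativity.
The particles of the body are labeled by the points of a smooth bounded domain $\cB=\{b<0\}\subset\R^n$, where $n\geq3$ and $db\neq0$ on $\partial\cB$.
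The material is specified by a smooth energy density $\rho(F,H)$, defined for $F$ near $\ov\cB$ and $H$ in an open set of positive definite matrices.
The unknowns are a Lorentzian metric $g$ and a map $f$ from the world tube of the body onto $\ov\cB$.
We evaluate $\rho$ at $F=f$, $H^{IJ}=g^{\mu\nu}\partial_\mu f^I\partial_\nu f^J$, and put
\[
\rho_{IJ}=\frac{\partial\rho}{\partial H^{IJ}},\qquad P_I^\mu=2\rho_{IJ}\nabla^\mu f^J,\qquad
T_{\mu\nu}=P_{I\mu}\partial_\nu f^I-\rho g_{\mu\nu}.
\]
The field equations are
\begin{equation}\label{Eq}
\begin{cases}
 G_{\mu\nu}=T_{\mu\nu},\quad E_I:=\nabla_\mu P^\mu_I-\partial\rho/\partial F^I=0 &\text{in the world tube},\\
 G_{\mu\nu}=0&\text{outside}.
\end{cases}
\end{equation}
The boundary of the tube is the timelike hypersurface $\Gamma=\{r=0\}$, where $r=b(f)$.
With $b_I=\partial b/\partial F^I$, the boundary conditions read
\begin{equation}\label{BC}
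g\ \text{is $C^1$ across }\Gamma,\qquad \sigma_I:=P_I^\mu\partial_\mu r-\rho b_I=0\quad\text{on }\Gamma.
\end{equation}
The second one expresses that the surface is free of traction. Indeed,
\begin{equation}\label{Id}
T_{\mu\nu}\nabla^\mu r=\sigma_I\partial_\nu f^I,\qquad \nabla^\mu T_{\mu\nu}=E_I\partial_\nu f^I.
\end{equation}

Let $\Sigma=\{t=0\}$ be an $n$-manifold, and let the body occupy a connected relatively compact open set $\Omega\subset\Sigma$ with smooth boundary $S$.
As in \cite{AOS16}, a neighborhood of $\ov\Omega$ is assumed to lie in one chart, and we identify it with a subset of $\R^n$.
A \emph{data set} is a collection
\[
d=(h,k,\alpha,\beta,f_0,f_1).
\]
The metric $h$, the second fundamental form $k$, the lapse $\alpha>0$ and the shift $\beta$ are smooth up to $S$ from each side.
The map $f_0\colon\ov\Omega\to\ov\cB$ is a diffeomorphism, and $f_1\in C^\infty(\ov\Omega;\R^n)$ is the derivative of $f$ along the future unit normal.
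The matrix $H^{IJ}=h^{ij}\partial_if_0^I\partial_jf_0^J-f_1^If_1^J$ is required to lie in the domain of $\rho$.
We write
\[
A_{IJ}(\xi)=\frac{\partial^2\rho}{\partial(\partial_\mu f^I)\,\partial(\partial_\nu f^J)}\,\xi_\mu\xi_\nu
\]
for the principal symbol of $E$.
We call $d$ \emph{admissible} if it solves the Einstein constraint equations on both sides of $S$, if $A(dt)$ is invertible on $\ov\Omega$, and if one of the following holds.
\begin{enumerate}
\item[(S)] (Solid.) $A(dr)$ is invertible on $S$.
\item[(L)] (Liquid.) $\rho=\varrho(F,\omega)$ with $\omega=\sqrt{\det H}$, and $\varrho_\omega\neq0$, $\varrho_{\omega\omega}\neq0$ on $S$.
\end{enumerate}
Case (L) covers perfect fluids, barotropic or not, with positive density and sound speed at the surface.

\medskip
The equations determine all time derivatives of $g$ and $f$ at $t=0$, separately on the two sides of $S$.
Differentiating \eqref{BC} along $\Gamma$ therefore produces an infinite sequence of \emph{compatibility conditions} on $d$; see Definition \ref{def:CC}.
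Our aim is to solve these conditions and the constraints simultaneously.
Fix $p\in(n,\infty)$. If two data sets agree outside a compact part of the chart, let $\|d'-d\|_m$ be the sum, over the two sides of $S$, of the $W^{m+1,p}$ norms of the differences of $(h,\alpha,\beta,f_0)$ and the $W^{m,p}$ norms of the differences of $(k,f_1)$.

\begin{theorem}\label{th:main}
Let $m\geq1$ be an integer, $d$ an admissible data set, and $U$ a neighborhood of $\ov\Omega$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $d$ is compatible up to order $m$.
\item[\rm(b)] For every $\eps>0$ there is an admissible data set $d'$, with the same $\Omega$, $\cB$ and $\rho$, which is compatible to all orders, equals $d$ outside $U$, and satisfies $\|d'-d\|_m<\eps$.
\end{enumerate}
If {\rm(a)} holds and $\Omega$ carries no Killing initial data in the sense of Section \ref{sect:con}, then $d'$ can be chosen equal to $d$ outside $\ov\Omega$.
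\end{theorem}

\begin{remark}\label{re:main}
\begin{enumerate}
\item[(1)] Compatibility up to order $1$ only says that $h,\alpha,\beta$ are $C^1$ across $S$, that $k$ is continuous, and that $\sigma=0$ on $S$. Thus every admissible data set satisfying the boundary conditions themselves is a limit of data compatible to all orders.
\item[(2)] For piecewise smooth data, compatibility up to order $s$ is hypothesis (g) in \cite[Section 2]{AOS16}, and the constraints together with the gauge condition of Section \ref{sect:CC} are hypothesis (h). So, whenever the material satisfies the structural assumptions of that paper, its local existence theorem applies to $d'$ for every Sobolev index $s>n/2+1$.
\item[(3)] Killing initial data exist on $\Omega$ only if the interior of the body is stationary. In all other cases the exterior gravitational field is left untouched.
\item[(4)] Since the theorem is local near the body, it applies to finitely many disjoint bodies, one at a time. Asymptotic conditions and ADM charges are unaffected.
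\item[(5)] For solids, the proof also identifies the free data at the surface. They are the exterior vacuum field and the motion of the surface particles; see Remark \ref{re:free}.
\item[(6)] We do not treat data of finite regularity, and for liquids the perturbation need not preserve irrotationality.
\end{enumerate}
\end{remark}

The case $m=1$ yields compatible data both for strong fields and for prescribed materials.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(1)] Let $(h,k)$ be smooth up to $S$ from each side, with $h\in C^1(\Sigma)$ and $k\in C^0(\Sigma)$. Suppose that the energy and momentum densities defined by the constraints vanish outside $\ov\Omega$ and satisfy $\mu>|J|$ on $\ov\Omega$. Then there is an elastic solid such that $(h,k)$ is a $W^{2,p}\times W^{1,p}$ limit of admissible data for this solid that are compatible to all orders.
\item[\rm(2)] Let $\Sigma=\R^n$, let $\rho$ be given, and let $f_*\colon\ov\Omega\to\ov\cB$ be a diffeomorphism. Suppose that for $h=\delta$, $f_0=f_*$, $f_1=0$ we have $\sigma=0$ on $S$, $A(dt)$ is invertible, and {\rm(S)} or {\rm(L)} holds. Then for small $\kappa>0$ there are asymptotically flat admissible data for the energy density $\kappa\rho$ that are compatible to all orders. Near $\ov\Omega$, their components $(h,f_0,f_1)$ tend to $(\delta,f_*,0)$ in $C^1\times C^1\times C^0$ as $\kappa\to0$.
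\end{enumerate}
\end{corollary}

Local existence for \eqref{Eq}--\eqref{BC} was proved for solids by Andersson, Oliynyk and Schmidt \cite{AOS16}, building on \cite{AO}.
They assume that the data satisfy the constraints and the compatibility conditions, and they describe the classification of such data as a very difficult problem.
Their examples are the stationary solutions of \cite{ABS08,ABS10}.
They also announce a perturbative construction from the nearly relaxed Newtonian data of \cite{AOS11}, without giving the proof.
In his survey, Beig \cite[Section 12.2]{Beig} lists the consistency of these conditions with the constraints as open.
On a fixed background the conditions on the matter were solved near a relaxed state by Wernig-Pichler \cite{WP}, and spherically symmetric data that are static near the surface appear in \cite{Le}.
For liquids, the existence theorems of Miao and Shahshahani \cite{MS} and Hao, Huo and Miao \cite{HHM} likewise assume compatible data, in a different gauge.
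Dain and Nagy \cite{DN} solved the constraints for liquid bodies under the lowest order boundary condition.

\medskip
For hyperbolic systems without constraints, compatible data are obtained by changing the Taylor coefficients at the boundary one after another, as in Rauch and Massey \cite{RM}.
Here such a change violates the constraints.
Restoring them by an elliptic equation alters the Taylor coefficients again, at every order.
There is also a global obstruction: if the interior of the body is stationary, the linearized constraints cannot be solved freely inside it.

\medskip
We proceed in three steps.
First, we construct a formal solution at $S$ by treating $\Gamma$, rather than $\Sigma$, as the Cauchy surface.
The condition $\sigma=0$ is exactly what propagates the Einstein equations from the vacuum side into the body, so the formal solution satisfies the constraints automatically.
Second, we insert its Taylor series into the data in a thin layer, and remove the resulting error by a correction that vanishes to infinite order on $S$.
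This is possible modulo a finite dimensional space.
Third, we remove the remaining obstruction by varying the exterior field, and we show that this can fail only if the data are stationary near the body. In that case a change of slice and coordinates suffices.

Thin layer correctors combined with a finite dimensional nonlinear equation were used by Iguchi and Takayama \cite[Section 6]{IT} for the nonlocal compatibility conditions of an inextensible string.
Localized deformations of the constraints modulo Killing initial data are due to Corvino and Schoen \cite{CS} and Chru\'sciel and Delay \cite{CD}.
Their treatment by operators of Bogovski\u{\i} type is due to Mao, Oh and Tao \cite{MOT}; see also \cite{IMOT,Nu}.
We prove the version that we need.

\medskip
Section \ref{sect:pre} collects three elementary tools.
Sections \ref{sect:CC} and \ref{sect:con} formulate the compatibility conditions and the constraints, and state the two main ingredients, Propositions \ref{prop:formal} and \ref{prop:flat}.
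Theorem \ref{th:main} is deduced from them in Section \ref{sect:proof}.
The two propositions are proved in Sections \ref{sect:formal} and \ref{sect:flat}, and Corollary \ref{cor} in Section \ref{sect:ex}.

\medskip
\noindent{\bf Notation.}
Greek indices run from $0$ to $n$ and Latin indices from $1$ to $n$, with $x^0=t$.
We identify $S$ with $\{0\}\times S$.
The subscripts $-$ and $+$ refer to the inside and the outside of the body.
For a smooth bounded open set $D\subset\R^n$, the space $W_0^{s,p}(D)$ is the closure of $C_c^\infty(D)$, which we regard as the set of elements of $W^{s,p}(\R^n)$ supported in $\ov D$.
A function on $\ov D$ is \emph{flat} if it is smooth and vanishes to infinite order on $\partial D$.
We write $\odot$ for the symmetric tensor product.

%------------------------------------------------------------------
\section{Preliminaries}\label{sect:pre}

\subsection{Formal series}
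Let $\sF$ be the ring of Taylor series along $S$ of smooth functions on $\R^{1+n}$, and let $O_j$ be the ideal of series vanishing to order $j$ on $S$.
Suppose that $r\in O_1$ and that $dt$, $dr$ are independent on $S$.
After choosing a projection onto $S$, we have $\sF=C^\infty(S)[[t,r]]$, and $O_j/O_{j+1}$ is the space of homogeneous polynomials of degree $j$ in $(t,r)$ with coefficients in $C^\infty(S)$.
On these leading parts, $\partial_\mu$ acts as $\delta^0_\mu\partial_t+(\partial_\mu r)|_S\,\partial_r$, because derivatives along $S$ preserve $O_j$.
We write $(r^i)$ for the ideal generated by $r^i$.
The next lemma follows by solving for the coefficients in increasing order of the power of $\xi$, respectively of $r$.

\begin{lemma}\label{lem:CK}
\begin{enumerate}
\item[\rm(1)] Let $\xi$ be $t$ or $r$. A quasilinear second order system whose symbol at $d\xi$ is invertible on $S$ has exactly one solution in $\sF$ with a prescribed class modulo $(\xi^2)$.
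\item[\rm(2)] Let $\mathcal A$ be a homogeneous second order operator in $(\partial_t,\partial_r)$ with coefficients on $S$, and suppose that the coefficient of $\partial_r^2$ is invertible. For a homogeneous polynomial $\mathsf F$ of degree $j-2$, $j\geq1$, the equation $\mathcal Aw=\mathsf F$ has exactly one homogeneous solution of degree $j$ with prescribed coefficients of $t^j$ and $t^{j-1}r$.
\end{enumerate}
\end{lemma}

\subsection{Boundary layers}
\begin{lemma}\label{lem:layer}
Let $l\geq1$, and let $a_j(\lambda)\in C^\infty(S)$, $j\geq0$, depend continuously on a parameter $\lambda$ in a compact set. Put $s=\operatorname{dist}(\cdot,S)$.
For every $\eps>0$ there is a continuous family $v_\lambda\in C^\infty(\ov\Omega)$ with Taylor series $\sum_j a_j(\lambda)s^j$ on $S$ such that
\[
\|v_\lambda\|_{W^{l,p}(\Omega)}\leq C\sum_{j<l}\|a_j(\lambda)\|_{C^l(S)}+\eps ,
\]
where $C$ does not depend on $\eps$.
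\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$ and put $v_\lambda=\sum_ja_j(\lambda)s^j\chi(s/\delta_j)$.
For $j<l$ let $\delta_j$ be a fixed small number.
For $j\geq l$ the $W^{j,p}$ norm of the $j$-th term is $O(\delta_j^{1/p})$, uniformly in $\lambda$, and we choose $\delta_j$ so that it is at most $2^{-j}\eps$.
The series then converges uniformly in $\lambda$ in every Sobolev space.
\end{proof}

\subsection{The divergence equation}
\begin{lemma}\label{lem:Bog}
Let $D\subset\R^n$ be a smooth bounded open set. There are pseudodifferential operators $B^1,\dots,B^n$ of order $-1$ that preserve the class of functions supported in $\ov D$, and such that, on this class, $\partial_iB^i-\mathrm{Id}$ is a finite rank operator with smooth kernel and range in $C_c^\infty(D)$.
\end{lemma}

\begin{proof}
For a domain that is starlike with respect to a ball, Bogovski\u{\i}'s operator preserves support in the closure of the domain and satisfies $\partial_iB^i\psi=\psi-\theta\int\psi$, where $\theta$ is a test function in the ball.
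It is a pseudodifferential operator with symbol in $S^{-1}_{1,0}$; see \cite[Section 3, in particular Theorem 3.2]{CM}.
Cover $\ov D$ by finitely many open sets whose intersections with $D$ are of this kind, and sum the corresponding operators composed with a partition of unity.
\end{proof}

%------------------------------------------------------------------
\section{Compatibility conditions}\label{sect:CC}
Following \cite{AOS16}, we use harmonic coordinates. Put $\zeta^\mu=g^{\nu\lambda}\Gamma^\mu_{\nu\lambda}$ and
\[
\mathcal R_{\mu\nu}(g,f)=R_{\mu\nu}-\nabla_{(\mu}\zeta_{\nu)}-T_{\mu\nu}+\frac{\tr_gT}{n-1}\,g_{\mu\nu},
\]
where $T$ is omitted in vacuum. The principal part of $\mathcal R$ is $-\frac12g^{\lambda\kappa}\partial_\lambda\partial_\kappa g_{\mu\nu}$.
A data set determines the initial values of
\[
g=-\alpha^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
\]
of $\partial_th=2\alpha k+\mathcal L_\beta h$, and of $\partial_tf=\alpha f_1+\beta^i\partial_if_0$.
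The gauge condition $\zeta|_{t=0}=0$ determines those of $\partial_t\alpha$ and $\partial_t\beta$.
By Lemma \ref{lem:CK}, there are unique series $(g_-,f)$ and $g_+$ which have the Cauchy data of $d_-$ and $d_+$, respectively, and solve
\[
\mathcal R(g_-,f)=0,\qquad E(g_-,f)=0,\qquad \mathcal R(g_+)=0 .
\]
We call them the \emph{formal development} of $d$. It depends only on the Taylor series of $d_\pm$ on $S$.

\begin{definition}\label{def:CC}
Put $r=b(f)$. The data set $d$ is \emph{compatible up to order} $m\geq1$ if
\begin{equation}\label{CC}
g_--g_+\in(r^2)+O_{m+1},\qquad \sigma(g_-,f)\in(r)+O_m .
\end{equation}
It is \emph{compatible to all orders} if $g_--g_+\in(r^2)$ and $\sigma(g_-,f)\in(r)$.
\end{definition}

Thus \eqref{CC} says that the material time derivatives of $g_--g_+$ up to order $m$, and those of $\partial(g_--g_+)$ and $\sigma$ up to order $m-1$, vanish on $S$.
These are equations for the derivatives on $S$ of $(h,\alpha,\beta,f_0)$ up to order $m$ and of $(k,f_1)$ up to order $m-1$.
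Since $p>n$, they are preserved under limits in $\|\cdot\|_m$.
This proves the implication (b)$\Rightarrow$(a) of Theorem \ref{th:main}.

\begin{proposition}\label{prop:formal}
Let $d$ be admissible and compatible up to order $m$.
Let $\tilde d_+$ be smooth exterior data that solve the vacuum constraints near $S$, have the same lapse and shift as $d_+$, and whose metric is sufficiently close to $h$ on $S$. Let $\tilde g_+$ be their formal development.
Then there are series $(\tilde g_-,\tilde f)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] They solve $G=T$, $E=0$ and $\zeta=0$. Moreover $\tilde f=f_0$ on $S$ and, with $\tilde r=b(\tilde f)$,
\[
\tilde g_--\tilde g_+\in(\tilde r^2),\qquad \sigma(\tilde g_-,\tilde f)\in(\tilde r).
\]
\item[\rm(2)] If $\tilde d_+=d_+$, then $\tilde g_--g_-$ and $\tilde f-f$ belong to $O_{m+1}$.
\item[\rm(3)] Each Taylor coefficient of $(\tilde g_-,\tilde f)$ at $y\in S$ is a smooth function of $y$ and of finitely many derivatives of $\tilde d_+$ at $y$.
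\end{enumerate}
\end{proposition}

The proof is given in Section \ref{sect:formal}.

%------------------------------------------------------------------
\section{Constraint equations}\label{sect:con}
We write $\sqrt h=\sqrt{\det h}$ and introduce the canonical variables $z=(h,\pi,f_0,\vartheta)$ by
\[
\pi^{ij}=\sqrt h\,(k^{ij}-h^{ij}\tr_hk),\qquad \vartheta_I=4\sqrt h\,\rho_{IJ}f_1^J .
\]
Since $\partial\vartheta/\partial f_1=-2\sqrt h\,\alpha^2A(dt)$, this change of variables is invertible near an admissible data set.
Regard $\mathcal E=\vartheta_If_1^I+2\sqrt h\,\rho$ as a function of $(h,f_0,\partial f_0,\vartheta)$. Then
\begin{equation}\label{Leg}
\frac{\partial\mathcal E}{\partial\vartheta_I}=f_1^I,\qquad
\frac{\partial\mathcal E}{\partial(\partial_if_0^I)}=4\sqrt h\,\rho_{IJ}h^{ij}\partial_jf_0^J .
\end{equation}
The constraints are $\Phi(z)=0$, where
\begin{align*}
\Phi_0&=-\sqrt h\operatorname{Scal}(h)+\frac1{\sqrt h}\Bigl(|\pi|_h^2-\frac{(\tr_h\pi)^2}{n-1}\Bigr)+\mathcal E,\\
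\Phi_i&=-2h_{ij}\nabla_l\pi^{jl}+\vartheta_I\partial_if_0^I .
\end{align*}
In vacuum we drop $f_0$, $\vartheta$ and the terms containing them.
As usual, the evolution equations in \eqref{Eq} with lapse $N$ and shift $X$ are Hamilton's equations for $\int(N\Phi_0+X^i\Phi_i)$.

Throughout this section, either $D=\Omega$ and $z$ comes from an admissible data set, or $D$ is a smooth bounded open set, $\Phi$ is the vacuum map, and $z=(h,\pi)$ is any smooth pair on $\ov D$ with $h>0$.
For $m\geq1$ let $\cX^m$ be the space with $h,f_0\in W^{m+1,p}(D)$ and $\pi,\vartheta\in W^{m,p}(D)$, and let $\cX^m_0$ be the closure of the test functions in it.
The map $\Phi$ is smooth from a neighborhood of $z$ in $\cX^m$ into $W^{m-1,p}(D)$.
Let $L=\Phi'(z)$. On variations $\eta$ of $h$ and $\varpi$ of $\pi$ it has the form
\begin{equation}\label{L}
L(\eta,\varpi)=\bigl(M^{ijab}\partial_a\partial_b\eta_{ij},\ -2h_{ij}\partial_l\varpi^{jl}\bigr)+\cdots,\qquad
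M^{ijab}=\sqrt h\,(h^{ij}h^{ab}-h^{i(a}h^{b)j}),
\end{equation}
where the dots are of first order in $\eta$ and of order zero in $\varpi$.
The tensor $M$ is invertible as a map of symmetric matrices.

Let $\cK$ be the space of distributions $Z=(N,X)$ on $D$ with $L^*Z=0$.
Its nonzero elements are called \emph{Killing initial data}; compare \cite{Mon,BC}.
The equation $L^*Z=0$ says that Hamilton's equations with lapse $N$ and shift $X$ leave $z$ constant in time.

\begin{lemma}\label{lem:KID}
\begin{enumerate}
\item[\rm(1)] Every $Z\in\cK$ is smooth on $\ov D$. If $Z$ and $\partial Z$ vanish at one point of the closure of a component of $D$, then $Z$ vanishes on that component. In particular, $\dim\cK<\infty$.
\item[\rm(2)] If $D=\Omega$ and $0\neq Z\in\cK$, then $N$ has no zero in $\ov\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\pi$-component of $L^*Z=0$ is
\begin{equation}\label{K1}
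\mathcal L_Xh+2Nk=0 .
\end{equation}
Differentiating it and permuting indices expresses $\partial^2X$ linearly through $(Z,\partial Z)$.
By \eqref{L}, the $h$-component does the same for $\partial^2N$.
Hence $\mathbf Z=(Z,\partial Z)$ solves a system $\partial_i\mathbf Z=\mathbf A_i\mathbf Z$ with $\mathbf A_i\in C^\infty(\ov D)$.
This gives smoothness in $D$, and integration along curves gives the rest of (1).

In the body, the two remaining components are
\begin{equation}\label{K2}
Nf_1+X^i\partial_if_0=0,\qquad
\partial_i\Bigl(N\frac{\partial\mathcal E}{\partial(\partial_if_0^I)}+X^i\vartheta_I\Bigr)=N\frac{\partial\mathcal E}{\partial f_0^I}.
\end{equation}
The first gives $X=Nv$ with $v=-(\partial f_0)^{-1}f_1$.
Suppose that $N(x_0)=0$.
If $v(x_0)\neq0$, then \eqref{K1} gives $dN\odot v^\flat=0$ at $x_0$, so $dN(x_0)=0$.
If $v(x_0)=0$, then $\vartheta=0$ and $A_{IJ}(dt)=-2\alpha^{-2}\rho_{IJ}$ at $x_0$, so $(\rho_{IJ})$ is invertible there.
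By \eqref{Leg} and \eqref{K2} we have $\rho_{IJ}h^{ij}\partial_jf_0^J\partial_iN=0$ at $x_0$, and again $dN(x_0)=0$.
In both cases $Z$ vanishes at $x_0$ with its first derivatives, so $Z=0$ by (1).
\end{proof}

By Lemma \ref{lem:KID}, there is a space $\cW\subset C_c^\infty(D)$ dual to $\cK$ under the $L^2$ pairing, and its elements can be supported in any open set that meets every component of $D$.
Let $\Pi$ be the projection onto $\cW$ with kernel $\cK^\perp$.

\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item[\rm(1)] There is a linear operator $Q$, bounded from $W_0^{m-1,p}$ to $\cX_0^m$ for every $m\geq1$, such that $LQ=\mathrm{Id}-\Pi$.
\item[\rm(2)] For each $m\geq1$ there are $\eps_m,C_m>0$ as follows. If $z'\in\cX^m$ and $e\in W_0^{m-1,p}$ satisfy
$\epsilon:=\|z'-z\|_{\cX^m}+\|e\|_{W^{m-1,p}}\leq\eps_m$, then the equation
\begin{equation}\label{NL}
\Phi(z'+Q\phi)=\Phi(z')-e-\Pi\phi
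\end{equation}
has a solution $\phi\in W_0^{m-1,p}$ with
\begin{equation}\label{NLest}
\|\phi+e\|_{W^{m-1,p}}\leq C_m\,\epsilon\,\|e\|_{W^{m-1,p}} .
\end{equation}
This solution does not depend on $m$ and is continuous in $(z',e)$.
\item[\rm(3)] If in addition $z'\in C^\infty(\ov D)$ and $e$ is flat, then $\phi$ and $Q\phi$ are flat, and they depend continuously on $(z',e)$ in the $C^\infty$ topology.
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{sect:flat}.

%------------------------------------------------------------------
\section{Proof of Theorem \ref{th:main}}\label{sect:proof}
It remains to prove (a)$\Rightarrow$(b) and the last assertion. Let $d$ be admissible and compatible up to order $m$.
From now on $z,L,\cK,\Pi,Q$ refer to the body $\Omega$.
Shrinking $U$, we may assume that $U=\Omega\cup D$, where $D$ is a thin tubular neighborhood of $S$. Put $D_+=D\setminus\ov\Omega$.
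Extend the exterior data $z_+=(h,\pi)$ smoothly from $D_+$ to $\ov D$, keeping $h>0$. No equation is imposed on the extension.
Let $L_+,\Pi_+,Q_+$ be the operators of Section \ref{sect:con} for $z_+$ on $D$, with $\cW_+\subset C_c^\infty(D\cap\Omega)$.

We call $d$ \emph{stationary near the body} if some nonzero $Z\in\cK$ extends to an element of $C^1(U)$ that solves $L_+^*Z=0$ in $D_+$.

\subsection{Variation of the exterior data}
Let $Z\in\cK$, and let $u\in\cX^1(\Omega)$ be a variation whose $f_0$-component vanishes on $S$. Denote its $(h,\pi)$-components by $(\eta,\varpi)$.
Integration by parts gives
\begin{equation}\label{Green}
\int_\Omega Z\cdot Lu=\Lambda(Z,u),
\end{equation}
where, with the outer conormal $\nu$,
\[
\Lambda(Z,u)=\int_S\Bigl\{M^{ijab}\nu_a(N\partial_b\eta_{ij}-\eta_{ij}\partial_bN)-2h_{ij}X^i\nu_l\varpi^{jl}+c^{ij}(Z)\eta_{ij}\Bigr\}.
\]
Here $c^{ij}(Z)$ is linear in the value of $Z$, with coefficients depending only on $h,\partial h,\pi$.
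The matter terms do not contribute, since they contain no derivatives of $h$ or $\pi$.
Thus $\Lambda(Z,u)$ depends only on the traces of $\eta,\partial\eta,\varpi$ on $S$, and it is also a bounded functional of $u\in\cX^1(D)$.

Let $\mathcal V$ be the space of flat $u=(\eta,\varpi)$ on $\ov D$ with $L_+u=0$ in $D_+$. Let $Z_1,\dots,Z_q$ be a basis of $\cK$, where $q=0$ is allowed.

\begin{lemma}\label{lem:flux}
If $d$ is not stationary near the body, there are $u_1,\dots,u_q\in\mathcal V$ with $\Lambda(Z_i,u_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Otherwise some nonzero $Z\in\cK$ satisfies $\Lambda(Z,u)=0$ for all $u\in\mathcal V$.
Define $Y\in L^{p'}(D)$ by
\[
\int_DY\cdot\psi=-\Lambda(Z,Q_+\psi)\qquad\text{for }\psi\in L^p(D).
\]
If $\psi\in C_c^\infty(D\cap\Omega)$, then $Q_+\psi\in\mathcal V$. Hence $Y=0$ in $D\cap\Omega$.
If $u\in C_c^\infty(D)$, then $u-Q_+L_+u\in\mathcal V$. Hence
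\begin{equation}\label{weak}
\Lambda(Z,u)+\int_{D_+}Y\cdot L_+u=0 .
\end{equation}
Taking $u$ supported in $D_+$, we get $L_+^*Y=0$ there, so $Y$ is smooth on $\ov{D_+}$ by Lemma \ref{lem:KID}.
Since $h,\partial h,\pi$ are continuous across $S$, integration by parts in \eqref{weak} gives $\Lambda(Z-Y,u)=0$ for all $u\in C_c^\infty(D)$.

Write $Z-Y=(N',X')$ on $S$, and note that $M^{ijab}\nu_a\nu_b\neq0$.
Taking $\eta=0$, we find $X'=0$ on $S$.
Taking $\varpi=0$ and $\eta|_S=0$, we find $N'=0$ on $S$.
Taking $\eta$ arbitrary, we then find $\partial N'=0$ on $S$.
Finally, \eqref{K1} holds on both sides and $k$ is continuous, so $\nu\odot(\partial_\nu X')^\flat=0$, which gives $\partial X'=0$ on $S$.
Thus $Y$ extends $Z$ in $C^1$, contrary to the assumption.
\end{proof}

For small $\lambda\in\R^q$ put $u_\lambda=\sum_i\lambda_iu_i$. Apply Proposition \ref{prop:flat} on $D$ with
\[
z'=z_++u_\lambda,\qquad e=\Phi(z_++u_\lambda)-\Phi(z_+)-L_+u_\lambda .
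\]
Here $e$ is flat and $O(|\lambda|^2)$ in every $C^s$ norm.
We obtain $z_+^\lambda=z'+Q_+\phi$ such that
\[
\Phi(z_+^\lambda)=\Phi(z_+)+L_+u_\lambda-\Pi_+\phi=0\quad\text{in }D_+ .
\]
The difference $z_+^\lambda-z_+$ is flat on $\ov D$.
Keeping the lapse and the shift, we therefore get smooth vacuum data $d_+^\lambda$ on $\Sigma\setminus\Omega$ that equal $d_+$ outside $U$.
They depend continuously on $\lambda$ in $C^\infty$, and by \eqref{NLest}
\begin{equation}\label{ext}
z_+^\lambda=z_++u_\lambda+O(|\lambda|^2)\quad\text{as $\lambda\to0$, in every $C^s(\ov D)$}.
\end{equation}
If $q=0$ there is no parameter, and we simply take $d_+^\lambda=d_+$.

\subsection{The non-stationary case}
Let $\eps>0$ be small and $|\lambda|\leq\eps$. Constants below do not depend on $\eps$ or $\lambda$.

Apply Proposition \ref{prop:formal} with $\tilde d_+=d_+^\lambda$.
The Cauchy data of the resulting series $(\tilde g_-,\tilde f)$ prescribe Taylor series on $S$ for $(h,k,\alpha,\beta,f_0,f_1)$, and these depend continuously on $\lambda$.
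Compare them with the Taylor series of $d_-$.
By parts (2) and (3) of that proposition and \eqref{ext}, the differences of the coefficients of order $\leq m$ of $(h,\alpha,\beta,f_0)$, and of order $\leq m-1$ of $(k,f_1)$, are $O(|\lambda|)$ in $C^{m+1}(S)$.
Lemma \ref{lem:layer}, with $l=m+1$ or $l=m$, gives smooth interior data $d_-^\lambda$ that have the prescribed Taylor series, depend continuously on $\lambda$, and satisfy
\[
\|d_-^\lambda-d_-\|_m\leq C\eps .
\]
Since $(\tilde g_-,\tilde f)$ solves the full equations and $\zeta=0$, it is the formal development of $d_-^\lambda$.
Hence $(d_-^\lambda,d_+^\lambda)$ is compatible to all orders.
Moreover, if $z^\lambda$ denotes the canonical variables of $d_-^\lambda$, then $e=\Phi(z^\lambda)$ is flat on $\ov\Omega$.
As $\Phi(z)=0$, we also have
\[
\|e\|_{W^{m-1,p}}\leq C\eps,\qquad \|e-L(z^\lambda-z)\|_{L^p}\leq C\eps^2 .
\]

Proposition \ref{prop:flat} on $\Omega$ now gives a flat $\phi_\lambda$, continuous in $\lambda$, such that
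\[
\Phi(z^\lambda+Q\phi_\lambda)=-\Pi\phi_\lambda,\qquad \|Q\phi_\lambda\|_{\cX^m}\leq C\eps,\qquad\|\phi_\lambda+e\|_{L^p}\leq C\eps^2 .
\]
The correction $Q\phi_\lambda$ is flat, so it does not affect compatibility.
We have to choose $\lambda$ so that $\Pi\phi_\lambda=0$, that is, so that the numbers $\Theta_i(\lambda)=\int_\Omega Z_i\cdot\phi_\lambda$ vanish.

The $f_0$-component of $z^\lambda-z$ vanishes on $S$.
By compatibility of order $1$, the traces of $h,\partial h,\pi$ on $S$ are the same for $z^\lambda$ and $z_+^\lambda$, and likewise for $z$ and $z_+$.
Therefore \eqref{Green}, \eqref{ext} and Lemma \ref{lem:flux} yield
\[
\Theta_i(\lambda)=-\int_\Omega Z_i\cdot L(z^\lambda-z)+O(\eps^2)=-\Lambda(Z_i,z_+^\lambda-z_+)+O(\eps^2)=-\lambda_i+O(\eps^2).
\]
For small $\eps$, the continuous map $\lambda\mapsto\lambda+\Theta(\lambda)$ sends the ball $|\lambda|\leq\eps$ into itself.
Brouwer's theorem gives a zero of $\Theta$.

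For this $\lambda$, let $d'$ consist of $d_+^\lambda$ outside, and of $z^\lambda+Q\phi_\lambda$ with the lapse and shift of $d^\lambda_-$ inside.
It solves the constraints, is compatible to all orders, and satisfies $\|d'-d\|_m\leq C\eps$.
Its configuration map is $C^1$ close to $f_0$ and equals $f_0$ on $S$, so it is a diffeomorphism onto $\ov\cB$.
The other requirements of admissibility are open conditions.
If $\cK=0$, the exterior has not been changed.
This proves (b) in the non-stationary case, together with the last assertion of the theorem.

\subsection{The stationary case}
Let $Z=(N,X)\in C^1(U)$ be as in the definition. By Lemma \ref{lem:KID} we may assume that $N>0$ near $\ov\Omega$. Put
\[
\bar g=-N^2d\tau^2+h_{ij}(dx^i+X^id\tau)(dx^j+X^jd\tau),\qquad \bar f(\tau,x)=f_0(x).
\]
The constraints and $L^*Z=0$ show that $(\bar g,\bar f)$ solves \eqref{Eq} on each side of $\R\times S$ and induces $(h,k,f_0,f_1)$ on $\tau=0$.
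It also satisfies \eqref{BC}, because $h,N,X$ are $C^1$ and $\sigma$ is independent of $\tau$.
So only the gauge has to be adjusted.

Let $y_\pm=(y_\pm^\mu)$ be the formal solutions of $\Box_{\bar g_\pm}y_\pm^\mu=0$ which equal $(0,x)$ on $\tau=0$ and have unit normal derivative $\alpha^{-1}(1,-\beta)$ there.
By uniqueness in Lemma \ref{lem:CK}, the formal development of $d$ is
\[
(g_-,f)=(y_-)_*(\bar g_-,\bar f),\qquad g_+=(y_+)_*\bar g_+ .
\]
Put $\bar r=b(\bar f)$, and let $\hat y$ be the formal solution of $\Box_{\bar g_-}\hat y=0$ with $\hat y-y_+\in(\bar r^2)$.
Since $\bar g_--\bar g_+\in(\bar r^2)$, we have $\Box_{\bar g_-}y_+\in(\bar r)$, and therefore $\hat y-y_+\in(\bar r^3)$.
It follows that $(\hat g,\hat f)=\hat y_*(\bar g_-,\bar f)$ solves $G=T$, $E=0$, $\zeta=0$, and that with $\hat r=b(\hat f)$
\begin{equation}\label{hat}
\hat g-g_+\in(\hat r^2),\qquad\sigma(\hat g,\hat f)\in(\hat r).
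\end{equation}

We claim that $v=\hat y-y_-$, regarded as a series in the coordinates $y_-$, lies in $O_{m+2}$.
The maps $y_+$ and $y_-$ have the same $1$-jet on $S$, so $v\in O_2$.
Suppose that $v\in O_{j+1}$ with $1\leq j\leq m$. Then
\[
g_{-\mu\nu}-\hat g_{\mu\nu}-2\partial_{(\mu}v_{\nu)}\in O_{j+1},\qquad \hat r-r\in O_{j+1}.
\]
Together with \eqref{CC} and \eqref{hat}, this gives $\partial_{(\mu}v_{\nu)}\in(r^2)+O_{j+1}$.
Write the part of degree $j+1$ of the covector $v_\nu$ as $V=\sum_iV_it^{j+1-i}r^i$. The coefficients of $t^j$ and $t^{j-1}r$ give
\[
(j+1)\,dt\odot V_0+dr\odot V_1=0,\qquad j\,dt\odot V_1+2\,dr\odot V_2=0 .
\]
The first equation forces $V_0=c\,dr$ and $V_1=-(j+1)c\,dt$ for some function $c$.
Restricting the second to $\ker dr$ gives $c=0$.
Since the components of $v$ solve the wave equation and $dr$ is spacelike, Lemma \ref{lem:CK} (2) gives $V=0$.
Thus $v\in O_{j+2}$, and the claim follows by induction.

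By the claim and Lemma \ref{lem:layer}, there is a smooth map $\iota\colon\ov\Omega\to\R\times\R^n$ that has the same Taylor series on $S$ as $\hat y^{-1}|_{t=0}$ and is arbitrarily close to $x\mapsto(0,x)$ in $W^{m+2,p}$.
It fixes $S$ pointwise, so it is a spacelike embedding into $\R\times\ov\Omega$ that projects diffeomorphically onto $\ov\Omega$.
The data $(h',k',f_0',f_1')$ induced by $(\bar g,\bar f)$ through $\iota$ solve the constraints exactly, and they are close to those of $d$ in $\|\cdot\|_m$.
Since $\hat g-g_-\in O_{m+1}$, Lemma \ref{lem:layer} also provides $\alpha',\beta'$ on $\ov\Omega$ that are close to $\alpha,\beta$ in $W^{m+1,p}$ and have the Taylor series of the lapse and shift of $\hat g$.
Keep $d_+$ outside.
The resulting data set has the formal development $(\hat g,\hat f)$, $g_+$, so it is compatible to all orders by \eqref{hat}.
This completes the proof of Theorem \ref{th:main}. \hfill$\Box$

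%------------------------------------------------------------------
\section{Construction of formal solutions}\label{sect:formal}
In this section we prove Proposition \ref{prop:formal}. We first solve the reduced equations degree by degree, and then recover the full Einstein equations.
For $\ell\geq1$ we say that a pair of series $(g',f')$ has property $(C_\ell)$ if, with $r=b(f')$,
\[
\mathcal R(g',f'),\ E(g',f')\in O_{\ell-1},\qquad g'-\tilde g_+\in(r^2)+O_{\ell+1},\qquad\sigma(g',f')\in(r)+O_\ell .
\]

\subsection{The first step}
Consider a variation of $f$ with $\partial_\mu w^I=a^I\partial_\mu r$ at a point of $S$ where $\sigma=0$. It changes $\sigma$, to first order, by
\begin{equation}\label{dsigma}
A_{IJ}(dr)a^J+(P_I^\mu\partial_\mu r)\,b_Ja^J-(P_J^\mu\partial_\mu r)\,a^Jb_I=A_{IJ}(dr)a^J,
\end{equation}
because $P^\mu_I\partial_\mu r=\rho b_I$ there.

For a liquid, let $(H_{IJ})$ be the inverse of $H$, put $e_I=H_{IJ}\nabla f^J$, and let $u$ be the unit timelike vector with $u(f)=0$. Then
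\[
P_I=\omega\varrho_\omega e_I,\qquad \sigma_I=\mathsf p\,b_I,\qquad \mathsf p=\omega\varrho_\omega-\varrho,\qquad\mathsf p_\omega=\omega\varrho_{\omega\omega},\qquad e_I(r)=b_I .
\]
Using $g^{\mu\nu}=-u^\mu u^\nu+e_J^\mu\nabla^\nu f^J$, one finds for a variation $w$ of $f$ that
\begin{equation}\label{dliq}
\delta\omega=\omega\,e_J(w^J),\qquad \delta e_I^\mu=-H_{IJ}u^\mu u(w^J)-e_I(w^J)e_J^\mu .
\end{equation}

We put $g'=g_-+\tilde g_+-g_+$ and $f'=f+b(f)a$, and we choose $a\in C^\infty(S;\R^n)$ so that $\sigma(g',f')=0$ on $S$.
For a solid, this is possible by \eqref{dsigma} and the implicit function theorem.
For a liquid, we take $a^I=a_0H^{IJ}b_J$ and solve the scalar equation $\mathsf p=0$ for $a_0$, using \eqref{dliq}.
Then $(C_1)$ holds, and (S) or (L) persists.
If $\tilde d_+=d_+$, then $a=0$, and $(g',f')=(g_-,f)$ even has property $(C_m)$.

\subsection{The inductive step}
Assume $(C_\ell)$, and add to $(g',f')$ a pair $(\gamma,w)$ of homogeneous polynomials of degree $\ell+1$ in $(t,r)$.
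This does not change the $1$-jets on $S$.
The series $r$ changes by an element of $O_{\ell+1}$, so the ideals $(r^2)+O_{\ell+2}$ and $(r)+O_{\ell+1}$ do not change.
Modulo $O_\ell$, the series $\mathcal R$ and $E$ change by
\[
-\tfrac12g'^{\mu\nu}\partial_\mu\partial_\nu\gamma\qquad\text{and}\qquad A(\partial)w,
\]
with coefficients frozen on $S$.
Modulo $O_{\ell+1}$, the series $\sigma$ changes by its linearization in $\partial w$.
To obtain $(C_{\ell+1})$, we must cancel the parts of degree $\ell-1$ of $\mathcal R$ and $E$, the coefficients of $t^{\ell+1}$ and $t^\ell r$ in $g'-\tilde g_+$, and the coefficient of $t^\ell$ in $\sigma$.

The conditions on $\gamma$ are solved by Lemma \ref{lem:CK} (2), since $dr$ is spacelike.

\medskip
\noindent{\bf The case of a solid.}
We take the coefficient of $t^{\ell+1}$ in $w$ to be zero.
By \eqref{dsigma} and (S), the condition on $\sigma$ determines the coefficient of $t^\ell r$.
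The condition on $E$ determines the other coefficients, by Lemma \ref{lem:CK} (2).

\medskip
\noindent{\bf The case of a liquid.}
Here $A(dr)$ is singular.
On homogeneous polynomials we have $u=u^0\partial_t$ with $u^0\neq0$, and $e_I=e_I^0\partial_t+b_I\partial_r$.
Put $c_1=\omega^2\varrho_{\omega\omega}$ and $c_2=\omega\varrho_\omega$; both are nonzero.
By \eqref{dliq}, the problem for $w$ has the form
\begin{equation}\label{liq}
c_1e_I\theta-c_2H_{IJ}u^2w^J=\mathsf F_I,\qquad \theta=e_Jw^J,\qquad\theta|_{r=0}=\theta_0t^\ell ,
\end{equation}
with $\mathsf F$ and $\theta_0$ given.
By Lemma \ref{lem:CK} (2), there is a homogeneous $\theta$ of degree $\ell$ such that
\[
c_1H^{IJ}e_Ie_J\theta-c_2u^2\theta=H^{IJ}e_J\mathsf F_I,\qquad\theta-\theta_0t^\ell\in(r^2).
\]
Define $\tilde w\in(t^2)$ by $c_2u^2\tilde w^J=H^{IJ}(c_1e_I\theta-\mathsf F_I)$.
Applying $e_J$, we get $u^2(\theta-e_J\tilde w^J)=0$.
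Hence $\theta-e_J\tilde w^J$ is a combination of $r^\ell$ and $tr^{\ell-1}$.
Since $H^{IJ}b_Ib_J>0$, we can choose first $a_1$ and then $a_2$ so that
\[
w^I=\tilde w^I+H^{IJ}b_J\,(a_1tr^\ell+a_2r^{\ell+1})
\]
satisfies $e_Jw^J=\theta$.
The added terms are annihilated by $u^2$, so $w$ solves \eqref{liq}.

\medskip
In both cases $(\gamma,w)$ depends linearly on the terms to be cancelled, so it vanishes if $(C_{\ell+1})$ already holds.
The iteration converges in $\sF$ to a pair $(\tilde g_-,\tilde f)$ that has property $(C_\ell)$ for all $\ell$.
Assertions (2) and (3) of Proposition \ref{prop:formal} follow from the construction.

\begin{remark}\label{re:free}
For a solid, the coefficient of $t^{\ell+1}$ in $w$ may be chosen arbitrarily, since it only adds known terms to the other conditions.
It determines the time derivative of order $\ell+1$ of the trajectories of the surface particles, and once it is chosen, $(\gamma,w)$ is unique.
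Thus, once the $1$-jet on $S$ is fixed, the formal solutions are parametrized by the exterior vacuum series and by the Taylor series of these trajectories.
In particular, if $\cK=0$, the proof of Theorem \ref{th:main} allows us to prescribe all their time derivatives of order greater than $m$ at $t=0$ as arbitrary smooth functions on $S$.
\end{remark}

\subsection{Propagation of the gauge condition}
It remains to prove that $\zeta=0$. On each side, the reduced equations say that
\begin{equation}\label{GT}
G_{\mu\nu}-T_{\mu\nu}=\nabla_{(\mu}\zeta_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\lambda\zeta_\lambda .
\end{equation}
By the Bianchi identity, \eqref{Id} and $E=0$, it follows that
\begin{equation}\label{wave}
\Box_g\zeta_\nu+R_\nu{}^\mu\zeta_\mu=0 .
\end{equation}
Suppose that $\zeta$ vanishes on a non-null hypersurface with conormal $\xi$. Then $\nabla_\mu\zeta_\nu=\xi_\mu\dot\zeta_\nu$ there, and \eqref{GT} gives
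\begin{equation}\label{Gn}
(G_{\mu\nu}-T_{\mu\nu})\xi^\mu=\tfrac12g^{-1}(\xi,\xi)\,\dot\zeta_\nu .
\end{equation}

Outside, we use $\xi=dt$.
The gauge condition, the constraints and \eqref{Gn} give $\zeta_+\in(t^2)$.
So $\zeta_+=0$ by \eqref{wave} and Lemma \ref{lem:CK}, and $G(\tilde g_+)=0$.

Inside, we use $\xi=d\tilde r$ and compute modulo $(\tilde r)$.
The metrics $\tilde g_-$ and $\tilde g_+$ agree on $\{\tilde r=0\}$ together with their first derivatives, so $\zeta_-\in(\tilde r)$.
By the Gauss and Codazzi equations, $G_{\mu\nu}\xi^\mu$ on this hypersurface is determined by its two fundamental forms.
Hence it is the same for both metrics, that is, zero.
By \eqref{Id} and $\sigma\in(\tilde r)$, the vector $T_{\mu\nu}\xi^\mu$ vanishes there too.
Now \eqref{Gn} gives $\zeta_-\in(\tilde r^2)$, and \eqref{wave} with Lemma \ref{lem:CK} gives $\zeta_-=0$.
By \eqref{GT}, $G=T$. This proves Proposition \ref{prop:formal}. \hfill$\Box$

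%------------------------------------------------------------------
\section{Solvability of the constraint equations}\label{sect:flat}
In this section we prove Proposition \ref{prop:flat}.

\subsection{The linearized equations}
Let $B^i$ be the operators of Lemma \ref{lem:Bog}. We write $\equiv$ for equality up to finite rank operators with smooth kernel and range in $C_c^\infty(D)$.
Given $\psi=(\psi_0,\psi_i)$ supported in $\ov D$, define $\eta$ by
\[
M^{ijab}\eta_{ij}=\tfrac12(B^aB^b+B^bB^a)\psi_0 .
\]
Then $\partial_a\partial_b(M^{ijab}\eta_{ij})\equiv\psi_0$.
Next put
\[
\psi^j=-\tfrac12h^{ij}\psi_i,\qquad W^{jl}=B^l\psi^j,\qquad V^{jla}=B^aW^{[jl]},
\]
and define the symmetric tensor
\[
\varpi^{jl}=W^{(jl)}+\partial_a(V^{jal}+V^{laj}).
\]
We have $\partial_l\partial_aV^{laj}=0$ by antisymmetry, and $\partial_l\partial_aV^{jal}\equiv\partial_aW^{[ja]}$.
Hence $\partial_l\varpi^{jl}\equiv\partial_lW^{jl}\equiv\psi^j$.

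Let $Q_0\psi=(\eta,\varpi)$, with zero matter components.
This operator preserves support in $\ov D$, and its two components are pseudodifferential of orders $-2$ and $-1$. By \eqref{L},
\[
LQ_0=\mathrm{Id}+K,\qquad K\colon W_0^{s,p}\to W_0^{s+1,p}\ \text{ bounded for all }s\geq0 .
\]
In particular, $\mathrm{Id}+K$ is a Fredholm operator on $L^p(D)$.

The space $L(C_c^\infty)+\cW$ is dense in $L^p(D)$, because its annihilator consists of elements of $\cK$ orthogonal to $\cW$.
So there is a finite dimensional space $\mathcal U$ of test variations such that the map
\[
L^p\times\mathcal U\times\cW\ni(\varphi,u,w)\longmapsto(\mathrm{Id}+K)\varphi+Lu+w\in L^p
\]
is onto. Its kernel is finite dimensional, so it has a bounded right inverse $\psi\mapsto(\varphi,u,w)$.
Put $Q\psi=Q_0\varphi+u$.
Then $LQ\psi=\psi-w$, and pairing with $\cK$ shows that $w=\Pi\psi$.

From $\varphi-\psi=-K\varphi-Lu-w$ we see, by induction on $s$, that $\psi\mapsto\varphi-\psi$ is bounded from $W_0^{s,p}$ to $W_0^{s+1,p}$.
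This proves assertion (1), and it shows in addition that
\begin{equation}\label{gain}
Q-Q_0\colon W_0^{s-1,p}\to\cX_0^{s+1}\quad\text{is bounded for all }s\geq1 .
\end{equation}

\subsection{The nonlinear equations}
Since $LQ+\Pi=\mathrm{Id}$, equation \eqref{NL} is equivalent to
\[
\phi=\mathcal T\phi:=-e-\bigl(\Phi(z'+Q\phi)-\Phi(z')-LQ\phi\bigr).
\]
If $u$ is a small element of $\cX_0^m$, then $\Phi(z'+u)-\Phi(z')\in W_0^{m-1,p}$, as one sees by approximating $u$ by test functions.
So $\mathcal T$ maps small elements of $W_0^{m-1,p}$ into this space.
We have $\mathcal T0=-e$, and the derivative $-(\Phi'(z'+Q\phi)-L)Q$ has norm at most $C(\|z'-z\|_{\cX^m}+\|\phi\|_{W^{m-1,p}})$.
For small $\eps_m$, the map $\mathcal T$ is therefore a contraction of the ball of radius $2\|e\|_{W^{m-1,p}}$.
Its fixed point is the limit of $\phi_j=\mathcal T^j0$, so it does not depend on $m$.
This proves assertion (2).

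For (3), we take $\eps_1$ so small that
\begin{equation}\label{half}
\|(\Phi'(z'+Q\phi_j)-L)Q_0\|_{L^p\to L^p}\leq\tfrac12\quad\text{for all }j,
\end{equation}
and we take $\eps_m\leq\eps_1$.
All the $\phi_j$ are flat.
We show by induction on $s$ that they are bounded in $W^{s,p}$. The case $s=0$ is contained in (2).

Let $s\geq1$, and assume a bound in $W^{s-1,p}$. Then $z_j=z'+Q\phi_j$ is bounded in $\cX^s$.
Let $\gamma$ be a multi-index with $|\gamma|=s$.
Since $\Phi$ has no explicit dependence on $x$, the chain rule shows that $\partial^\gamma\Phi(z_j)-\Phi'(z_j)\partial^\gamma z_j$ is a sum of terms
\[
\Phi^{(i)}(z_j)[\partial^{\gamma_1}z_j,\dots,\partial^{\gamma_i}z_j],\qquad i\geq2,\quad 1\leq|\gamma_1|,\dots,|\gamma_i|\leq s-1 .
\]
Each $\partial^{\gamma_l}z_j$ is bounded in $\cX^1$, so these terms are bounded in $L^p$.
The commutator $[\partial^\gamma,L]Q\phi_j$ is bounded in $L^p$ as well. Moreover,
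\[
\partial^\gamma Q\phi_j-Q_0\partial^\gamma\phi_j=[\partial^\gamma,Q_0]\phi_j+\partial^\gamma(Q-Q_0)\phi_j
\]
is bounded in $\cX^1$, by the pseudodifferential calculus and \eqref{gain}.
Thus $\partial^\gamma\phi_{j+1}$ equals $-(\Phi'(z_j)-L)Q_0\partial^\gamma\phi_j$ up to terms bounded in $L^p$, and \eqref{half} gives
\[
\|\partial^\gamma\phi_{j+1}\|_{L^p}\leq\tfrac12\|\partial^\gamma\phi_j\|_{L^p}+C_s .
\]
This closes the induction.

Hence $\phi\in W_0^{s,p}$ for all $s$, so $\phi$ and $Q\phi$ are flat.
The bounds are uniform when $(z',e)$ ranges over a bounded subset of $C^\infty$.
Together with continuity in $L^p$, this gives continuity in $C^\infty$ by interpolation.
This proves Proposition \ref{prop:flat}. \hfill$\Box$

%------------------------------------------------------------------
\section{Proof of Corollary \ref{cor}}\label{sect:ex}
By Theorem \ref{th:main} with $m=1$, it suffices in each case to find an admissible data set with $\alpha=1$, $\beta=0$, $h\in C^1$, $k\in C^0$ and $\sigma|_S=0$.
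We use the classical fact that the Newtonian potential of a density in $C^{j,1/2}(\ov\Omega)$, extended by zero, is $C^1$ on $\R^n$ and $C^{j+2,1/2}$ up to $S$ from both sides.

\medskip
\noindent{\bf Proof of (1).}
On $\ov\Omega$ put
\[
v=J/\mu,\qquad\rho_*=\mu(1-|v|_h^2),\qquad H_*=h^{-1}-v\otimes v>0 .
\]
Let $\cB=\Omega$, $f_0=\mathrm{id}$ and $f_1=-v$.
For constants $a_1,a_2>0$ with $a_1+2a_2\leq1$, define
\[
\rho(F,H)=\rho_*(F)\sqrt{\det(\mathrm{Id}+\mathsf e)}\,\Bigl\{1+\frac{a_1}8(\tr\mathsf e)^2+\frac{a_2}4\tr(\mathsf e^2)\Bigr\},\qquad\mathsf e=H_*(F)^{-1}H-\mathrm{Id}.
\]
This is an isotropic solid that is unstressed at $t=0$.
There we have $\mathsf e=0$ and $T=\rho_*u\otimes u$, where $u$ is the unit vector with velocity $v$.
So the constraints hold and $\sigma=0$.

Let $\xi^\perp$ be the part of $\xi$ orthogonal to $u$. By \eqref{dliq} and a direct expansion of the braces, the eigenvalues of $A(\xi)$ relative to $H_*^{-1}$ are
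\[
\rho_*\bigl(a_2|\xi^\perp|^2-\xi(u)^2\bigr)\qquad\text{and}\qquad\rho_*\bigl((a_1+2a_2)|\xi^\perp|^2-\xi(u)^2\bigr).
\]
They are negative for $\xi=dt$ and positive for $\xi=dr$. Hence the data set is admissible. \hfill$\Box$

\medskip
For example, (1) applies to $k=0$ and $h=\psi^{4/(n-2)}\delta$, where $\psi-1$ is the Newtonian potential of any positive density in $C^\infty(\ov\Omega)$.
The shape of the body and the strength of the field are arbitrary.

\medskip
\noindent{\bf Proof of (2).}
We take $h=\psi^{4/(n-2)}\delta$, $k=0$, $f_1=0$ and $f_0=f_*+\chi\,b(f_*)\,a$.
Here $\chi$ is a cut-off function equal to $1$ near $S$, and $a$ is a function on $S$, extended to be constant along normals.
As in the first step of Section \ref{sect:formal}, the condition $\sigma|_S=0$ is solved by $a(y)=\mathsf a(y,\psi(y))$, with $\mathsf a$ smooth and $\mathsf a(y,1)=0$.
The momentum constraint is trivial, and the Hamiltonian constraint becomes
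\[
-\Delta\psi=\frac{(n-2)\kappa}{2(n-1)}\,\rho(f_0,H)\,\psi^{\frac{n+2}{n-2}}\,\mathbf 1_\Omega,\qquad\psi\to1\ \text{ at infinity}.
\]
The right-hand side is a Lipschitz map from a neighborhood of $1$ in $C^1(\ov\Omega)$ into $L^\infty(\Omega)$, of size $O(\kappa)$.
The Newtonian potential maps $L^\infty(\Omega)$ boundedly into $C^{1,1/2}(\ov\Omega)$.
For small $\kappa$, the contraction principle gives a solution with $\psi-1=O(\kappa)$ in $C^1$.
If $\psi\in C^{j,1/2}(\ov\Omega)$, then the right-hand side lies in $C^{j-1,1/2}(\ov\Omega)$, so $\psi$ is $C^{j+1,1/2}$ up to $S$ from both sides.
By induction $\psi$ is smooth up to $S$ from both sides, and the data set is admissible for small $\kappa$.
We conclude by applying Theorem \ref{th:main} with $\eps=\kappa$. \hfill$\Box$

%------------------------------------------------------------------
\end{document}
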